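# Optimal rates for learning gradients on manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee, Wu and Zhou showed that a kernel algorithm learns the gradient of a $C^2$ regression function on an unknown $d$-dimensional manifold, and they asked about minimax optimality. For a $\theta$-Hölder sampling density, which may vanish, their squared error rate is at best $n^{-\theta/(2d+4+5\theta)}$. We more than double their exponent for the same algorithm. When the density is bounded below, we show that the algorithm with the Laplace kernel attains the minimax rate $n^{-2/(d+4)}$. Without a lower bound we prove that the minimax rate is exactly $n^{-\min\{2/(d+4),\,(1+\theta)/(3+\theta)\}}$. It is attained by an estimator that knows neither the manifold, nor $d$, nor $\theta$. In every dimension, for small $\theta$, no kernel lets the original algorithm reach this rate under a mild lower bound on its regularization.

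## 1. Introduction

The gradient of a regression function shows which directions matter for prediction, so gradient estimates are a basic tool for dimension reduction. When the explanatory variables lie on a $d$-dimensional manifold in $\mathbb R^p$, one hopes for the accuracy of a $d$-dimensional problem without having to know the manifold.

The learning gradient algorithm of Mukherjee and Zhou [15] fits differences of responses by a vector field in a reproducing kernel Hilbert space (RKHS). For a $\theta$-Hölder density on a Euclidean domain and a gradient in the RKHS, they obtained the squared error rate $n^{-\theta/(p+2+3\theta)}$. Mukherjee, Wu and Zhou [14] extended the analysis to manifolds. Their main theorem gives the rate
$$n^{-\theta(2\beta-1)/(2d+4+5\theta)},\tag{1.1}$$
where $\beta\in(\frac12,1]$ measures how well the RKHS approximates the gradient. They left open the optimal rates and their dependence on the kernel. Ye and Xie [19] later obtained $n^{-\theta/(2d+4+4\theta)}$ for a sparse variant on manifolds. In Euclidean space, Guo [12] studied early stopping and Lv [13] proved capacity-dependent upper bounds.

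A second line of work uses local smoothing [2, 4]. Cheng and Wu [8] reach the optimal $d$-dimensional pointwise rate for the gradient, assuming a $C^2$ density bounded away from zero. Bae and Polonik [3] give uniform bounds for derivatives of kernel smoothers, again for smooth positive densities. These results do not cover the model of [14], where the density may vanish. Vanishing densities have been studied for estimation of the function itself [1, 11]. Gradients raise a different difficulty, because data in a thin slab say little about the derivative across it.

This paper makes three contributions. First, we improve (1.1) for the unchanged algorithm, and show that the algorithm is minimax optimal for densities bounded above and below, with no continuity required. Second, we find the minimax rate in the model of [14], without logarithmic factors. For $d\ge2$ it is Stone's rate [16], even over all bounded densities. For $d=1$ it is slower when $\theta<\frac13$. Third, we show that for rough vanishing densities the original algorithm misses this rate, whichever kernel is used.

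Section 2 defines the estimators, Section 3 states the rates and Section 4 lists open questions. The proofs are in the appendices.

## 2. Learning gradients

### 2.1. The model

Let $\mathcal M\subset\mathbb R^p$ be a compact connected smooth submanifold of dimension $d$, possibly with smooth boundary. Let $\mu$ be its normalized volume and $P_x$ the orthogonal projection onto $T_x\mathcal M$. Thus $P$ is the map $(\mathrm d\varphi)^*$ of [14], and $\nabla_{\mathcal M}f=P\nabla f$.

Let $\mathcal F$ be the set of $C^1$ functions on $\mathbb R^p$ with $|f|\le1$, $|\nabla f|\le1$ and $\nabla f$ 1-Lipschitz. We observe an i.i.d. sample $D=\{(x_i,y_i)\}_{i=1}^n$, $n\ge3$, from a distribution $\rho$. We also write $\rho$ for its marginal on $\mathcal M$. For $0\le\theta\le1$, the class $\mathcal P_\theta$ is defined by two conditions:

(i) The density $\nu=\mathrm d\rho/\mathrm d\mu$ satisfies $\nu\le c_1$ and $|\nu(x)-\nu(u)|\le c_1|x-u|^\theta$.

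(ii) The regression function $f_r=\mathbb E(Y|X=\cdot)$ is the restriction of a member of $\mathcal F$, and $\mathrm{Var}(Y|X)\le1$.

For $\theta=0$, condition (i) only says that $\nu$ is bounded. The boundary condition of [14] follows from (i). Bounded responses with $f_r\in C^2(\mathcal M)$, as in [14], satisfy (ii) after rescaling. Both estimators below are linear in the responses, so rescaling affects only constants.

With $\|\cdot\|_\rho$ the $L^2_\rho$ norm, the risk of an estimator is
$$\mathcal R(\vec f)=\mathbb E\|P\vec f-\nabla_{\mathcal M}f_r\|_\rho^2 .$$
Constants $c,C>0$ may depend on $\mathcal M\subset\mathbb R^p$, on $c_1$ and on the fixed numerical parameters in a statement. In lower bounds, $c_1$ is assumed large enough in terms of $\mathcal M$.

### 2.2. The kernel algorithm

Let $K$ be a Mercer kernel on $\mathcal M$, normalized so that $K(x,x)\le1$. Let $w(x,u)=e^{-|x-u|^2/(2s^2)}$.

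**Definition 2.1** ([14, 15]). *The learning gradient estimator is*
$$\vec f_D=\arg\min_{g\in\mathcal H_K^p}\Big\{\frac1{n^2}\sum_{i,j=1}^nw(x_i,x_j)\big(y_j-y_i-g(x_i)\cdot(x_j-x_i)\big)^2+\lambda\|g\|_K^2\Big\}.$$

Throughout we write
$$\lambda=s^{d+2}\tau,\qquad \Delta=\frac1n+\frac{\log n}{n^2s^d}.$$
We call $(s,\tau)$ *admissible* if $0<s\le1$ and $\tau\ge\Delta\log^2n$. For large $n$ this includes every choice with $s\le1$ and $n\lambda^2\ge1$, hence every choice for which the bounds of [14] are informative.

### 2.3. An estimator adapted to the design

The second estimator rests on minimax linear estimation [9]. For $x,v\in\mathbb R^p$ and $a\in\mathbb R^n$, put
$$R_x(v,a)=\sup_{f\in\mathcal F}\Big|v\cdot\nabla f(x)-\sum_ia_if(x_i)\Big|+|a|.$$
This is a norm in $(v,a)$. Given the design, it bounds the root mean square error of $a\cdot y$ as an estimate of $v\cdot\nabla f_r(x)$. The tangent space is unknown, so we treat all directions at once by the determinant device of Auerbach's lemma.

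**Definition 2.2.** *Choose $(v_1,a^1),\dots,(v_p,a^p)$ to maximize $|\det(v_1,\dots,v_p)|$ subject to $R_x(v_k,a^k)\le1$ for all $k$. Define $\vec f^{\,*}_D(x)$ by*
$$v_k\cdot\vec f^{\,*}_D(x)=a^k\cdot y,\qquad k=1,\dots,p.$$

The maximum is positive and attained. Since $R$ is jointly continuous in $x$, $v$, $a$ and the design, the maximizer can be chosen measurably. The definition does not involve $\mathcal M$, $d$, $\theta$ or $c_1$.

## 3. Convergence rates and the intrinsic dimension

As in [14], approximation is measured by the $K$-functional
$$\mathcal K(t)=\inf_{g\in\mathcal H_K^p}\big(\|Pg-\nabla_{\mathcal M}f_r\|_\rho^2+t\|g\|_K^2\big).$$

**Theorem 3.1.** *There is $s_0>0$, depending only on $\mathcal M$, with the following property. If $\rho\in\mathcal P_\theta$, $(s,\tau)$ is admissible, $s\le s_0$ and $s^2\le\tau\le s^{2\theta}$, then*
$$\mathcal R(\vec f_D)\le C\Big[\frac1{\sqrt\tau}\Big(\frac{s^{2\theta}}\tau\Big)^{\frac1{4+2\theta}}\big(s^2+\mathcal K(\tau)\big)+\frac{\Delta}{s^2\tau}\Big].$$

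**Corollary 3.1.** *Let $\rho\in\mathcal P_\theta$ and $\mathcal K(t)=O(t^\beta)$ with $\beta\le1$. Let $\alpha\in[\theta,1]$ satisfy $\kappa:=\alpha(2\beta-1)-\frac{\alpha-\theta}{2+\theta}>0$. Then $\mathcal R(\vec f_D)=O(s^\kappa)$ for*
$$\tau=s^{2\alpha},\qquad s=\max\Big\{n^{-\frac1{\kappa+2+2\alpha}},\ \Big(\frac{\log n}{n^2}\Big)^{\frac1{\kappa+d+2+2\alpha}}\Big\}.$$

For $\alpha=\theta$ we have $\kappa=\theta(2\beta-1)$. Up to the logarithm, the exponent of $1/n$ is then
$$\min\Big\{\frac{\kappa}{\kappa+2+2\theta},\ \frac{2\kappa}{\kappa+d+2+2\theta}\Big\},\qquad\text{against}\qquad\frac{\kappa}{2d+4+5\theta}\ \text{ in (1.1)}.$$
The ratio always exceeds $2$, and it tends to $4$ as $d\to\infty$. For $\beta=1$ the exponent also exceeds those of [15, 19]. The choice $\alpha=1$ gives a polynomial rate for merely bounded densities when $\beta>\frac34$. Our bounds are in expectation. They imply the same rates in probability, though not the logarithmic dependence on the confidence level found in [14].

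More is true if the density is bounded below. Let $\mathcal K^+$ be defined like $\mathcal K$, with $g$ in place of $Pg$. Let $\mathcal N(t)=\sum_j\sigma_j/(\sigma_j+t)$ be the effective dimension [6], where the $\sigma_j$ are the eigenvalues of the integral operator of $K$ on $L^2_\rho$.

**Theorem 3.2.** *Let $\rho\in\mathcal P_0$ with $\nu\ge c_0>0$, and fix an integer $k\ge1$. If $(s,\tau)$ is admissible, $s\le s_0$ and $\tau\ge s^{2k}$, then*
$$\mathcal R(\vec f_D)\le C\Big[s^2+\min\{\mathcal K(\tau+s^2),\mathcal K^+(\tau)\}+\frac{\Delta}{s^2}\big(1+\mathcal N(\tau)\big)\Big].$$

**Corollary 3.2.** *Let $\rho\in\mathcal P_0$ with $\nu\ge c_0>0$.*

(a) *If $\mathcal K(t)\to0$ as $t\to0$, then $\mathcal R(\vec f_D)\to0$ for suitable parameters. If $\mathcal K(t)=O(t^\beta)$ with $0<\beta\le1$, suitable parameters give*
$$\mathcal R(\vec f_D)=O\big(n^{-\beta/(\beta+2)}+(n^{-2}\log n)^{2\beta/(d+4+2\beta)}\big).$$

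(b) *Suppose $\mathcal K^+(t)\le c_2t^\beta$ and $\mathcal N(t)\le c_2t^{-\gamma}$ for $t\le1$, where $\beta,\gamma\in(0,1]$ and $2\beta+\gamma>1$. If $q:=2\gamma/\beta>d-4$, then $s=n^{-1/(q+4)}$ and $\tau=s^{2/\beta}$ give $\mathcal R(\vec f_D)=O(n^{-2/(q+4)})$.*

(c) *For $K(x,u)=e^{-|x-u|}$, $s=n^{-1/(d+4)}$ and $\lambda=s^{2d+3}$, we have $\mathcal R(\vec f_D)=O(n^{-2/(d+4)})$, uniformly over all such $\rho$.*

Part (a) improves the rate $n^{-\beta/(2d+7)}$ that [14] gives for the uniform distribution. Part (c) needs no approximation hypothesis.

We now turn to optimality. Put
$$\varepsilon_n=n^{-\min\left\{\frac2{d+4},\ \frac{1+\theta}{3+\theta}\right\}}.$$

**Theorem 3.3.** *For all $d\ge1$, all $\theta\in[0,1]$ and all large $n$,*
$$c\,\varepsilon_n\le\inf_{\vec f}\sup_{\rho\in\mathcal P_\theta}\mathcal R(\vec f)\le\sup_{\rho\in\mathcal P_\theta}\mathcal R(\vec f^{\,*}_D)\le C\varepsilon_n .$$
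*The infimum is over all estimators, including those that know $\mathcal M$ and $\nu$. The lower bound $cn^{-2/(d+4)}$ already holds for $\nu\equiv1$.*

In particular, Corollary 3.2(c) is optimal. The kernel-dependent rate in part (b) is optimal in the following sense.

**Proposition 3.1.** *Let $0<\beta\le1$, $0<\gamma<1$, $q=2\gamma/\beta\le d$ and $\nu\equiv1$. There are a kernel and a constant $c_2$ such that $\mathcal N(t)\le c_2t^{-\gamma}$ for $t\le1$ and the following holds for large $n$. Every estimator has risk at least $cn^{-2/(q+4)}$ for some $\rho$ satisfying (ii) and $\mathcal K^+(t)\le c_2t^\beta$.*

One might hope that a good kernel makes $\vec f_D$ optimal on all of $\mathcal P_\theta$. This is false.

**Theorem 3.4.** *Let $\mathcal M$ be the closed ball of radius $4\sqrt d$ about the origin of $\mathbb R^d$, and let $0\le\theta<1$. For large $n$, every kernel and every admissible $(s,\tau)$ satisfy*
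$$\sup_{\rho\in\mathcal P_\theta}\mathcal R(\vec f_D)\ge\frac{c\,n^{-\eta}}{\log^2n},\qquad
\eta=\begin{cases}\dfrac{1+\theta}{4+\theta},&d=1,\\[2mm]\dfrac{2(1+2\theta)}{(1+\theta)(d+4)+2},&d\ge2.\end{cases}$$

The kernel may depend on $n$. The bound exceeds $\varepsilon_n$ by a power of $n$ whenever $d=1$ or $\theta<2/(d+4)$. The reason is that $\vec f_D$ effectively compares only responses at distance about $s$, while recovering a derivative across thin slabs requires comparisons between slabs.

## 4. Discussion

We have determined the minimax rate in the regression model of [14], and shown that a lower bound on the density can decide whether the kernel algorithm attains it. Several questions remain.

1. *Smoother densities.* We do not know whether some kernel makes $\vec f_D$ optimal on $\mathcal P_\theta$ when $\theta=1$, or when $d\ge2$ and $\theta\ge2/(d+4)$.
2. *General kernels.* We do not claim that Theorem 3.1 is sharp. For vanishing densities it still gives no rate when $\beta\le\frac12$.
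3. *Computation.* Definition 2.2 is a theoretical construction, and the constant in its risk bound depends on $p$. A practical estimator with the same rate would be useful.

## Appendix A: Geometric background

Write $B(x,r)=\{u\in\mathcal M:|u-x|\le r\}$.

**Lemma A.1.** *There are $r_0,C_0>0$ and a finite family of smooth embeddings $\chi:[0,1]^d\to\mathcal M$ such that the following hold.*

(a) *For $x\in\mathcal M$ and $r\le r_0$, some $\chi$ and some axis-parallel cube $Q$ of side $\asymp r$ satisfy $B(x,r)\subset\chi(Q)\subset B(x,C_0r)$.*

(b) *For $r\le1$ we have $\mu(B(x,r))\asymp r^d$. For $R\ge r$, any subset of $B(x,R)$ is covered, with bounded overlap, by at most $C(R/r)^d$ balls of radius $r$ centered in that subset. Also $\int w(x,u)|u-x|^j\,\mathrm d\mu(u)\le C_js^{d+j}$ for $j\ge0$ and $s\le1$.*

(c) *The map $x\mapsto P_x$ is Lipschitz, and $|(I-P_x)(u-x)|\le C|u-x|^2$ for $x,u\in\mathcal M$.*

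**Proof.** Every point, including a boundary point, has a neighborhood in $\mathcal M$ that is a smoothly embedded cube. Take a finite subcover and a Lebesgue number. The embeddings are bi-Lipschitz, with Jacobians bounded above and below. This gives (a) and the volume estimate. Maximal $r$-separated sets give the coverings, and summation over annuli gives the integral bound. Part (c) follows from Taylor's formula in the charts. □

The next lemma says that a density cannot put much mass near a level set without also putting mass away from it. It replaces a lower bound on $\nu$ in Theorems 3.1 and 3.3.

**Lemma A.2.** *There is $c_*\in(0,\min\{r_0,1\}]$, depending only on $\mathcal M$, such that the following holds under condition (i). Let $|\nabla G|\le1$, let $\nabla G$ be 1-Lipschitz, and put $a=|\nabla_{\mathcal M}G(x)|$. If $0<r\le c_*a$ and $0<t\le c_*ar$, then*
$$\rho(B(x,r))\le C\rho\big(B(x,C_0r)\cap\{|G|>t\}\big)+Cr^{d-1}(t/a)^{1+\theta}.$$

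**Proof.** Take $\chi$ and $Q$ from Lemma A.1. Some partial derivative of $G\circ\chi$ has modulus at least $ca$ at $\chi^{-1}(x)$. It is $C$-Lipschitz, so for small $c_*$ its modulus is at least $ca/2$ on $Q$.

Consider a segment crossing $Q$ in this coordinate direction. On it, $\{|G\circ\chi|\le t\}$ is an interval $I$ of length $|I|\le4t/(ca)$. For small $c_*$ this is at most a third of the segment. Hence one of the translates $I'=I\pm|I|$ lies in the segment, and $|G\circ\chi|>t$ almost everywhere on $I'$. By (i),
$$\int_I\nu\circ\chi\le\int_{I'}\nu\circ\chi+C|I|^{1+\theta}.$$
Add the integral over the rest of the segment, integrate over the other $d-1$ coordinates, and use the bounds on the Jacobian. □

## Appendix B: Proofs of convergence results

### B.1. Bias and variance of the kernel algorithm

We adapt the operator method of [6] to pairs of observations. Put $\bar w=s^{-d-2}w$ and $\Phi(x,u)=K(x,\cdot)(u-x)\in\mathcal H_K^p$. Then $\langle g,\Phi(x,u)\rangle_K=g(x)\cdot(u-x)$ and $\|\Phi(x,u)\|_K\le|u-x|$. Subscripts $ij$ denote evaluation at $(x_i,x_j)$. Define
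$$\hat T=\frac1{n^2}\sum_{i,j}\bar w_{ij}\,\Phi_{ij}\otimes\Phi_{ij},\qquad T=\iint\bar w\,\Phi\otimes\Phi\,\mathrm d\rho\,\mathrm d\rho .$$
Thus $\langle Tg,g\rangle_K=\int g^{\mathrm T}Ag\,\mathrm d\rho$, where
$$A(x)=\int\bar w(x,u)(u-x)(u-x)^{\mathrm T}\mathrm d\rho(u).$$
Define $L$ by $\langle Lg,g\rangle_K=\|Pg\|_\rho^2$. Then $\operatorname{tr}L=d\int K(x,x)\,\mathrm d\rho\le d$. We often use $|g(x)|\le\|g\|_K$, and the fact that admissibility implies $\tau s^d\ge n^{-2}$.

**Lemma B.1.** *Let $X_1,\dots,X_m$ be i.i.d. positive operators on a separable Hilbert space, with mean $\bar X$ and $\operatorname{tr}X_i\le\Gamma$. Then $\frac1m\sum X_i+\tau\succeq\frac12(\bar X+\tau)$, except with probability at most $8(\Gamma/\tau)e^{-m\tau/(12\Gamma)}$.*

**Proof.** We use [17, Theorem 7.7.1]. If independent centered Hermitian matrices satisfy $Z_i\preceq I$ and $\sum\mathbb EZ_i^2\preceq V$, then for $t\ge\|V\|^{1/2}+\frac13$,
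$$\mathbb P\Big(\lambda_{\max}\Big(\sum Z_i\Big)\ge t\Big)\le\frac{4\operatorname{tr}V}{\|V\|}\exp\Big(-\frac{t^2/2}{\|V\|+t/3}\Big).$$
Put $Y_i=(\bar X+\tau)^{-1/2}X_i(\bar X+\tau)^{-1/2}$, $Z_i=\mathbb EY_i-Y_i$ and $U=\Gamma/\tau$. Then $\operatorname{tr}Y_i\le U$ and $\mathbb EY_i\preceq I$. It suffices to bound the probability that $\lambda_{\max}(\sum Z_i)>m/2$. By compressing the $Y_i$ to increasing finite-dimensional subspaces, we may assume they are matrices.

The event is empty if $\|\mathbb EY_1\|\le\frac12$. Otherwise $U>\frac12$, and the claimed bound exceeds one unless $m\ge16U$. In that case take $t=m/2$ and $V=mU\,\mathbb EY_1$, for which $\|V\|\le mU$ and $\operatorname{tr}V/\|V\|\le2U$. □

Let $N_s$ be the largest number of sample points in a ball $B(x,s)$. Summing over annuli with Lemma A.1(b) gives
$$\sup_{x\in\mathcal M}\sum_jw(x,x_j)\big(1+s^{-2}|x_j-x|^2\big)\le CN_s.\tag{B.1}$$

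**Lemma B.2.** *For admissible $(s,\tau)$ there is an event $\Omega$ of probability at least $1-Cn^{-3}$, depending only on the design, on which*
$$N_s\le Cn^2s^d\Delta,\qquad\hat T+\tau\succeq\tfrac1{36}(T+\tau).$$

**Proof.** We have $N_s\le1+\max_i\#\{j\ne i:|x_j-x_i|\le2s\}$. Given $x_i$, each count is binomial with mean at most $Cns^d$. Chernoff's bound gives $N_s\le C(ns^d+\log n)=Cn^2s^d\Delta$, except with probability $n^{-3}$.

Take disjoint index sets $I_1,I_2$ of size $m=\lfloor n/2\rfloor$. The operators
$$X_j=\int(\bar w\,\Phi\otimes\Phi)(x,x_j)\,\mathrm d\rho(x),\qquad j\in I_2,$$
are i.i.d. with mean $T$ and trace at most $C\le Cn\Delta$. Call their average $T'$.

Now condition on the points indexed by $I_2$, and assume that this subsample obeys the bound on $N_s$. The operators
$$X_i'=\frac1m\sum_{j\in I_2}\bar w_{ij}\,\Phi_{ij}\otimes\Phi_{ij},\qquad i\in I_1,$$
are i.i.d. with mean $T'$. By (B.1) for the subsample, their traces are at most $Cn\Delta$.

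Apply Lemma B.1 to both families. Each application fails with probability at most $Cne^{-c\log^2n}\le Cn^{-3}$. When both succeed, $\frac1m\sum X_i'+\tau\succeq\frac14(T+\tau)$. Finally, $\hat T\succeq\frac19\cdot\frac1m\sum X_i'$. □

The lemma allows $ns^d\to0$, so most points may have no neighbor within distance $s$. A similar regime is known for average derivative estimators [7].

**Proposition B.1.** *Let $\rho\in\mathcal P_0$, let $(s,\tau)$ be admissible, and suppose $L\preceq\Lambda(T+\tau)$ with $\Lambda\ge1$. Then*
$$\mathcal R(\vec f_D)\le C\Lambda\big(s^2+\min\{\mathcal K(\tau+s^2),\mathcal K^+(\tau)\}\big)+\frac{C\Delta}{s^2}\big(1+\operatorname{tr}[L(T+\tau)^{-1}]\big).$$

**Proof.** Let $\bar g$ minimize the noiseless objective
$$J(g)=\frac1{n^2}\sum_{i,j}\bar w_{ij}\big(f_r(x_j)-f_r(x_i)-\langle g,\Phi_{ij}\rangle_K\big)^2+\tau\|g\|_K^2.$$
With $\epsilon_i=y_i-f_r(x_i)$, we have
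$$\vec f_D=\bar g+(\hat T+\tau)^{-1}Z,\qquad Z=\frac1{n^2}\sum_{i,j}\bar w_{ij}(\epsilon_j-\epsilon_i)\Phi_{ij}.$$
Given the design, $Z$ is centered, so the risk splits into bias and variance.

*Step 1: bias on $\Omega$.* Since $J$ is quadratic and nonnegative,
$$\langle(\hat T+\tau)(\bar g-g),\bar g-g\rangle_K=J(g)-J(\bar g)\le J(g)\quad\text{for all }g.\tag{B.2}$$
Hence $\|P(\bar g-g)\|_\rho^2\le36\Lambda J(g)$ on $\Omega$. By Lemma A.1(c),
$$|f_r(u)-f_r(x)-g(x)\cdot(u-x)|\le|P_xg(x)-\nabla_{\mathcal M}f_r(x)|\,|u-x|+C(1+|g(x)|)|u-x|^2.$$
For deterministic $g$, Lemma A.1(b) then gives
$$\mathbb EJ(g)\le C\big(\|Pg-\nabla_{\mathcal M}f_r\|_\rho^2+s^2+s^2\|g\|_\rho^2\big)+\tau\|g\|_K^2.$$
Bound $\|g\|_\rho$ either by $\|g\|_K$ or by $1+\|g-\nabla_{\mathcal M}f_r\|_\rho$. The triangle inequality and minimization over $g$ give the first term of the proposition.

*Step 2: variance on $\Omega$.* The coefficient of $\epsilon_i$ in $Z$ is $n^{-2}\sum_j\bar w_{ij}(\Phi_{ji}-\Phi_{ij})$. By the Cauchy–Schwarz inequality and (B.1),
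$$\mathbb E\big[\langle Z,g\rangle_K^2\,\big|\,x_1,\dots,x_n\big]\le\frac4{n^2}\Big(\max_i\sum_j\bar w_{ij}\Big)\langle\hat Tg,g\rangle_K\le\frac{CN_s}{n^2s^{d+2}}\langle\hat Tg,g\rangle_K.$$
The conditional variance is therefore at most
$$\frac{CN_s}{n^2s^{d+2}}\operatorname{tr}[L(\hat T+\tau)^{-1}].\tag{B.3}$$
On $\Omega$ this is at most $C\Delta s^{-2}\operatorname{tr}[L(T+\tau)^{-1}]$.

*Step 3: the complement of $\Omega$.* We always have $\tau\|\bar g\|_K^2\le J(0)\le s^{-d}$, so the squared bias is at most $Cn^2$. Also (B.3) is always at most $Cn/s^2$. The complement thus contributes at most $C/(ns^2)\le C\Delta/s^2$. □

### B.2. Upper bounds for the kernel algorithm

**Proof of Theorem 3.1.** Take $s_0=c_*$. Define $b$ by $b^{4+2\theta}=\tau s^4$, so that $b\le s$. Put
$$\Lambda=\frac{s^3}{b^{3+\theta}}=\frac1{\sqrt\tau}\Big(\frac{s^{2\theta}}\tau\Big)^{1/(4+2\theta)}\ge1.$$
Let $S$ be the set of $x$ at which some unit vector $v\in T_x\mathcal M$ has $v^{\mathrm T}A(x)v<1/\Lambda$. For such $x$ and $v$, apply Lemma A.2 with $G(u)=v\cdot(u-x)$, $r=s$ and $t=c_*b$. Since $w(x,\cdot)\ge c$ on $B(x,C_0s)$, Chebyshev's inequality gives
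$$\rho(B(x,s))\le Cb^{-2}s^{d+2}/\Lambda+Cs^{d-1}b^{1+\theta}\le Cs^{d-1}b^{1+\theta}.$$
Covering $S$ by $Cs^{-d}$ such balls yields $\rho(S)\le Cb^{1+\theta}/s=C\Lambda\tau$.

By Lemma A.1(b) and (c), a normal vector $v$ satisfies $v^{\mathrm T}A(x)v\le Cs^2|v|^2$. So for $x\notin S$ and every $v\in\mathbb R^p$,
$$|P_xv|^2\le\Lambda(P_xv)^{\mathrm T}A(x)P_xv\le2\Lambda v^{\mathrm T}A(x)v+C\Lambda s^2|v|^2.$$
Integrating over $S$ and its complement gives
$$\|Pg\|_\rho^2\le2\Lambda\langle Tg,g\rangle_K+C\Lambda(s^2+\tau)\|g\|_K^2.$$
As $s^2\le\tau$, we obtain $L\preceq C\Lambda(T+\tau)$. Apply Proposition B.1, using $\mathcal K(2\tau)\le2\mathcal K(\tau)$ and $\operatorname{tr}[L(T+\tau)^{-1}]\le d/\tau$. □

**Proof of Corollary 3.1.** The first term in Theorem 3.1 is $O(s^\kappa)$, and $\Delta/(s^2\tau)\le2s^\kappa$. Since $s$ is polynomially small, the last inequality also gives admissibility for large $n$. □

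**Proof of Theorem 3.2.** Fix $x\in\mathcal M$ and $v\in\mathbb R^p$. Take $\chi$ and $Q$ from Lemma A.1 with $r=s$, and let $z_0=\chi^{-1}(x)$. Let $\pi$ be the Taylor polynomial of degree $k$ at $z_0$ of $z\mapsto v\cdot(\chi(z)-x)$. The remainder on $Q$ is at most $C|v|s^{k+1}$. Equivalence of norms on polynomials, rescaled to $Q$, and the bound $\nu\ge c_0$ give
$$|P_xv|^2\le C|\nabla\pi(z_0)|^2\le Cs^{-d-2}\int_Q\pi^2\le Cv^{\mathrm T}A(x)v+Cs^{2k}|v|^2.$$
Hence $L+\tau\preceq C(T+\tau)$. Since $\|Pg\|_\rho\le\|g\|_\rho$, the min-max principle gives
$$\operatorname{tr}[L(T+\tau)^{-1}]\le C\operatorname{tr}[L(L+\tau)^{-1}]\le Cp\,\mathcal N(\tau).$$
Now apply Proposition B.1. □

**Proof of Corollary 3.2.** For (a), use $\mathcal N(\tau)\le1/\tau$ and take
$$\tau=s^2,\qquad s=\max\{n^{-1/(4+2\beta)},(n^{-2}\log n)^{1/(d+4+2\beta)}\}.$$
Admissibility follows as in Corollary 3.1. The choice with $\beta=1$ also gives consistency whenever $\mathcal K(t)\to0$.

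For (b), the condition $q>d-4$ gives $\Delta\le2/n$ for large $n$, and then $2\beta+\gamma>1$ gives admissibility. With $k\ge1/\beta$, every term in Theorem 3.2 is $O(s^2)$.

For (c), we verify (b) with $\beta=2/(d+1)$ and $\gamma=d/(d+1)$, so that $q=d$. If $K=K'+K''$ with both parts positive semidefinite, Weyl's inequality gives
$$\mathcal N(t)\le\operatorname{rank}K'+t^{-1}\sup_xK''(x,x).\tag{B.4}$$
Put $r=t^{1/(d+1)}$. Let $K'$ be the reproducing kernel of the span of the $K(z,\cdot)$, where $z$ runs over an $r$-net of size at most $Cr^{-d}$. Since $\|K(x,\cdot)-K(z,\cdot)\|_K^2\le2|x-z|$, we get $\mathcal N(t)\le Cr^{-d}+2r/t\le Ct^{-\gamma}$.

The RKHS of the Laplace kernel on $\mathbb R^p$ is the Sobolev space $H^{(p+1)/2}(\mathbb R^p)$. By the trace and extension theorems, its restriction to $\mathcal M$ is $H^{(d+1)/2}(\mathcal M)$, with equivalent norms. (See [10] for closed manifolds. With a boundary, first extend across it.) The coordinates of $\nabla_{\mathcal M}f_r$ are $C$-Lipschitz. Extend and mollify them at scale $r$ in charts. This gives $g$ with $\|g-\nabla_{\mathcal M}f_r\|_\infty\le Cr$ and $\|g\|_{C^j}\le C_jr^{1-j}$ for $j\ge1$. By interpolation $\|g\|_K^2\le Cr^{1-d}$, so $\mathcal K^+(t)\le C(r^2+tr^{1-d})\le Ct^\beta$. □

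### B.3. The upper bound in Theorem 3.3

Write $\varepsilon=\varepsilon_n$ and define
$$\mathcal G=\Big\{G\in\mathcal F:\sum_iG(x_i)^2\le1\Big\},\qquad\omega(x)=\max_{G\in\mathcal G}|\nabla_{\mathcal M}G(x)|.$$
The maximum exists by the Arzelà–Ascoli theorem. We have $\omega\le1$, and $\omega$ is $C$-Lipschitz by Lemma A.1(c).

*Step 1: reduction to $\omega$.* This is the duality of [9]. By the symmetry of $\mathcal F$,
$$R_x(v,a)=\max_{f\in\mathcal F,\ |z|\le1}\Big\{v\cdot\nabla f(x)+\sum_ia_i(z_i-f(x_i))\Big\}.$$
The vectors $(v\cdot\nabla f(x),(z_i-f(x_i))_i)$ form a compact convex set, so the minimax theorem applies. The infimum over $a$ of the expression in braces is $-\infty$ unless $z_i=f(x_i)$ for all $i$. Thus, for a unit tangent vector $v$,
$$\inf_aR_x(v,a)=\max_{G\in\mathcal G}v\cdot\nabla G(x)\le\omega(x).$$

Write $v=\sum_k\xi_kv_k$ in the basis of Definition 2.2. Replacing $(v_k,a^k)$ by $(v,a)/R_x(v,a)$ multiplies the determinant by $\xi_k/R_x(v,a)$. By maximality, $|\xi_k|\le\omega(x)$. Given the design, each $v_k\cdot(\vec f^{\,*}_D(x)-\nabla f_r(x))$ has second moment at most one. Summing over an orthonormal basis of $T_x\mathcal M$ gives
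$$\mathcal R(\vec f^{\,*}_D)\le dp^2\,\mathbb E\int\omega^2\,\mathrm d\rho.\tag{B.5}$$

*Step 2: a good event.* Let $\rho_n$ be the empirical measure. The Vapnik–Chervonenkis relative deviation inequality [5, Theorem 5.1] applies to any class of sets with shatter function $\mathbb S$. It gives $\rho(E)\le\rho_n(E)+\sqrt{\delta\rho(E)}$ for all $E$ in the class, except with probability $4\mathbb S(2n)e^{-n\delta/4}$.

The sets $E=B(z,r)\cap\{|\pi|>t\}$, with $\pi$ affine on $\mathbb R^p$, form a class of finite VC dimension. So with probability at least $1-1/n$ they all satisfy
$$\rho(E)\le2\rho_n(E)+Cn^{-1}\log n.\tag{B.6}$$
We work on this event. Its complement contributes at most $C/n$ to (B.5).

*Step 3: where $\omega$ is large, the mass is small.* We claim that for a large constant $C_1$,
$$a=\omega(x)\ge C_1\sqrt\varepsilon\quad\Longrightarrow\quad a^2\rho(B(x,c_*a))\le C\varepsilon a^d.\tag{B.7}$$
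Let $G\in\mathcal G$ attain $\omega(x)$. Put $t=\varepsilon$ if $d\ge2$, and $t=(a/(n\varepsilon))^{1/2}$ if $d=1$. In both cases $t\le C_1^{-3/2}a^2$; for $d=1$ this uses $\varepsilon\ge n^{-2/5}$. Hence Lemma A.2 applies with $r=c_*a$ and threshold $2t$.

Cover $B(x,C_0r)$ by at most $Ca^dt^{-d/2}$ balls of radius $\sqrt t$ with bounded overlap. On each ball, $G$ is within $t/2$ of an affine function $\pi$, so there
$$\{|G|>2t\}\subset\{|\pi|>3t/2\}\subset\{|G|>t\}.$$
Moreover $\rho_n(|G|>t)\le1/(nt^2)$. Summing (B.6) over the balls and applying Lemma A.2 gives
$$a^{2-d}\rho(B(x,c_*a))\le C\Big(\frac{t^{1+\theta}}{a^\theta}+\frac{a^{2-d}}{nt^2}+\frac{a^2\log n}{nt^{d/2}}\Big).$$

If $d\ge2$, then $1/n=\varepsilon^{(d+4)/2}$. The three terms are at most $\varepsilon$, $\varepsilon$ and $\varepsilon^2\log n$.

If $d=1$, the first term is $a^{(1-\theta)/2}(n\varepsilon)^{-(1+\theta)/2}$. This is at most $\varepsilon$ because $\varepsilon\ge n^{-(1+\theta)/(3+\theta)}$. The second term equals $\varepsilon$, and the third is at most $n^{-3/4}\log n$. This proves (B.7).

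*Step 4: summation.* By Vitali's covering lemma, the set $\{\omega\ge C_1\sqrt\varepsilon\}$ contains points $z_j$ such that the balls $B(z_j,c_*\omega(z_j))$ cover it and the balls $B(z_j,c_*\omega(z_j)/5)$ are disjoint. Disjointness gives $\sum_j\omega(z_j)^d\le C$. Since $\omega$ is Lipschitz, $\omega\le C\omega(z_j)$ on the $j$th covering ball. By (B.7),
$$\int\omega^2\,\mathrm d\rho\le C_1^2\varepsilon+C\varepsilon\sum_j\omega(z_j)^d\le C\varepsilon.$$
With (B.5) this proves the upper bound. □

### B.4. Minimax lower bounds

We use Assouad's lemma [18] in the following form. Let $f_1,\dots,f_m$ have disjoint supports, let all signed sums $f_\xi=\sum_l\xi_lf_l$ lie in $\frac12\mathcal F$, and let $Y\in\{\pm1\}$ have conditional mean $f_\xi$. Changing the $l$th sign gives Kullback–Leibler divergence at most $Cn\|f_l\|_\rho^2$. So if every $n\|f_l\|_\rho^2$ is below a small absolute constant, every estimator has risk at least $c\sum_l\|\nabla_{\mathcal M}f_l\|_\rho^2$ for some $\xi$.

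Fix a smooth $\Psi$ supported in the unit ball of $\mathbb R^p$, equal to $1-|u|^2$ for $|u|\le\frac12$. A *bump of scale $h$* is a function $ch^2\Psi((\cdot-z)/h)$ with $z\in\mathcal M$ and $c$ a small fixed constant. For $h\le h_0$, signed sums of bumps with $4h$-separated centers lie in $\frac12\mathcal F$. By Lemma A.1, each bump $f$ has $\int|\nabla_{\mathcal M}f|^2\,\mathrm d\mu\asymp h^{d+2}$.

Put $\zeta(t)=(1-|t|)_+$. Each function $\nu_1$ below is bounded by $b^\theta$ and is $Cb^{\theta-1}$-Lipschitz. Hence it is $\theta$-Hölder with a constant independent of $b$.

**Proof of the lower bound in Theorem 3.3.** Let $\nu\equiv1$ and $0<q\le d$. Divide $\asymp h^{-d}$ separated bumps into $m_h\asymp h^{-q}$ groups of comparable size, and let $f_{h,l}$ be the sum over the $l$th group. Then
$$\|f_{h,l}\|_\rho^2\le Ch^{q+4},\qquad\|\nabla_{\mathcal M}f_{h,l}\|_\rho^2\asymp h^{q+2}.$$
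Take a dyadic $h$ comparable to a small multiple of $n^{-1/(q+4)}$. Assouad's lemma gives risk at least $cn^{-2/(q+4)}$. The case $q=d$ is Stone's bound [16], and it settles $d\ge2$.

For $d=1$, fix an interior point $z$ with unit tangent $v$, and a small ball about $z$. Let $f_1\in\frac12\mathcal F$ equal $c\,v\cdot(u-z)$ near $z$ and vanish outside the ball. Let $\nu_0$ be a smooth probability density vanishing on the ball. Put
$$\nu_1(u)=b^\theta\zeta(|u-z|/b),\qquad m=\int\nu_1\,\mathrm d\mu\asymp b^{1+\theta},\qquad\nu=(1-m)\nu_0+\nu_1.$$
Then $\|f_1\|_\rho^2\le Cb^{3+\theta}$ and $\|\nabla_{\mathcal M}f_1\|_\rho^2\ge cb^{1+\theta}$. Taking $b=cn^{-1/(3+\theta)}$ gives the lower bound $cn^{-(1+\theta)/(3+\theta)}$. □

**Proof of Proposition 3.1.** With the groups above, define
$$K(x,u)=c\sum_{\text{dyadic }h\le h_0}h^{2/\beta-q-2}\sum_{l\le m_h}\nabla_{\mathcal M}f_{h,l}(x)\cdot\nabla_{\mathcal M}f_{h,l}(u).$$
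The term of scale $h$ is positive semidefinite, has rank at most $pm_h$, and is bounded by $Ch^{2/\beta-q}$. The exponent $2/\beta-q=2(1-\gamma)/\beta$ is positive, so $K$ is a normalized Mercer kernel for small $c$. Splitting the sum at $h=t^{\beta/2}$ in (B.4) gives $\mathcal N(t)\le Ct^{-\gamma}$.

For $f_r=\sum_l\xi_lf_{h,l}$, this feature expansion gives $\|\nabla_{\mathcal M}f_r\|_K^2\le Ch^{2-2/\beta}$. Testing with $g=0$ and $g=\nabla_{\mathcal M}f_r$ yields
$$\mathcal K^+(t)\le Ch^2\min\{1,th^{-2/\beta}\}\le Ct^\beta.$$
The bound $cn^{-2/(q+4)}$ proved above therefore applies. □

### B.5. Proof of Theorem 3.4

Let $\mathcal R^*$ denote the supremum in the theorem. Fix a smooth probability density $\nu_0$ on $\mathcal M$ vanishing on $[-3,3]^d$, and a large constant $C_2=C_2(d)$. In Steps 2 and 3 we take $\nu=(1-m)\nu_0+\nu_1$, where $m=\int\nu_1\,\mathrm d\mu$.

For noiseless responses, (B.2) with $g=0$ and Lemma B.2 give
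$$\mathbb E\Big[1_\Omega\int\vec f_D^{\,\mathrm T}A\vec f_D\,\mathrm d\rho\Big]\le36\iint\bar w(x,u)\big(f_r(u)-f_r(x)\big)^2\,\mathrm d\rho\,\mathrm d\rho.\tag{B.8}$$
For large $n$ we have $\mathbb P(\Omega)\ge\frac12$, whatever the kernel.

*Step 1: $\mathcal R^*\ge cs^2$.* Let $\nu\equiv1$, so that $A\succeq cI$. Let $f_r$ be a sum of $\asymp h^{-d}$ separated bumps of scale $h=\delta s$, observed without noise. Then $\|\nabla f_r\|_\rho^2\ge ch^2$, while (B.8) gives
$$\mathbb E[1_\Omega\|\vec f_D\|_\rho^2]\le Ch^4/s^2=C\delta^2h^2.$$
A small constant $\delta$ proves the claim.

*Step 2: if $d\ge2$ and $1/n\le s\le1/\log n$, then $\mathcal R^*\ge cs^{1+2\theta}/\sqrt{\log n}$.* Put $\ell=C_2s\sqrt{\log n}$, $b=\delta s^2$ and
$$G(u)=u^1-s^2\sin(u^2/s),\qquad\nu_1(u)=b^\theta\sum_{|j\ell|\le1/2}\zeta\Big(\frac{G(u)-j\ell}b\Big)\prod_{k\ge2}\zeta(u^k),$$
where $u^1,\dots,u^d$ are the coordinates of $u$. The support of $\nu_1$ consists of wavy slabs at mutual distance at least $\ell/2$, and $m\asymp b^{1+\theta}/\ell$. The first and second derivatives of $G$ are bounded uniformly in $s$. So we may take $f_r\in\mathcal F$ equal to $cG$ on $[-1,1]^d$ and zero outside $[-2,2]^d$, again observed without noise.

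Within one slab $f_r$ varies by at most $Cb$, and $w(x,\cdot)$ has $\rho$-integral at most $Cb^{1+\theta}s^{d-1}$ over the slab. Pairs in different pieces of the support contribute at most $Cs^{-d-2}n^{-C_2^2/8}$ to (B.8), which is negligible for large $C_2$. The right side of (B.8) is thus at most $Cmb^{3+\theta}s^{-3}$.

Let $S$ be the part of the slabs where $|x^k|\le\frac12$ for all $k\ge2$. Then $\rho(S)\ge cm$. For $x\in S$ in slab $j$, restrict the integral defining $A(x)$ to the points $u$ with
$$|G(u)-j\ell|\le b/2,\qquad0\le u^k-x^k\le2\pi s\quad(k\ge2).$$
There $w\ge c$ and $\nu\ge cb^\theta$. Use the coordinates $(G,u^2,\dots,u^d)$, which have Jacobian one. For fixed $G$, the function $v\cdot(u-x)$ equals $v^1s^2\sin(u^2/s)$ plus an affine function. Over any full period, the sine is at $L^2$ distance at least $c$ from the affine functions. Therefore
$$v^{\mathrm T}A(x)v\ge cb^{1+\theta}s\,(v^1)^2.$$

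By (B.8), the first coordinate of $\vec f_D$ satisfies
$$\mathbb E\Big[1_\Omega\int_S(\vec f_D)_1^2\,\mathrm d\rho\Big]\le Cmb^2s^{-4}=C\delta^2m.$$
But $\partial_1f_r=c$ on $S$. For small $\delta$ we conclude that $\mathcal R^*\ge cm$, as claimed.

*Step 3: small bandwidths.* Choose new values of $\ell$, $b$ and $h$ as follows.

- For $d=1$, take $\ell=n^{-(1+\theta)/(8+2\theta)}$, $b=(\ell/n)^{1/(3+\theta)}$ and $h$ a small constant.
- For $d\ge2$, take $\ell=n^{-2/((1+\theta)(d+4)+2)}$, $b=\ell/4$ and $h=\ell^{(1+\theta)/2}$.

Let $\nu_1(u)=b^\theta\sum_z\zeta(|u-z|/b)$, summed over $z\in\ell\mathbb Z^d\cap[-1,1]^d$. Then $m\asymp b^{d+\theta}\ell^{-d}$. In both cases $b\le\ell/4$ for large $n$, $\ell/h\to0$, and
$$nmh^{d+2}b^2\asymp1,\qquad mh^2\asymp n^{-\eta}.\tag{B.9}$$
We claim that $\mathcal R^*\ge cn^{-\eta}$ whenever $s\le\ell/(C_2\sqrt{\log n})$.

Take $\asymp h^{-d}$ separated bumps $f_l$ of scale $h$ centered in $[-\frac12,\frac12]^d$. Let the responses be $\pm1$ with mean $f_\xi=\sum_l\xi_lf_l$. Then $\|\nabla f_\xi\|_\rho^2\ge cmh^2$.

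On the support of $\rho$ write $f_l=\phi_l+\psi_l$. Here $\phi_l$ equals $f_l(z)$ on each island $B(z,b)$ and vanishes on the support of $\nu_0$. The $\psi_l$ are bounded by $Chb$ and have disjoint supports, each of mass at most $Cmh^d$. By Chernoff's bound and (B.9), with probability at least $\frac12$,
$$\max_l\sum_i\psi_l(x_i)^2\le Ch^2b^2(nmh^d+\log n)\le C.\tag{B.10}$$

Given the design, let $W:\mathbb R^n\to(L^2_\rho)^d$ be the linear map $y\mapsto\vec f_D$. We apply $W$ to a function through its sample values. The function $\phi_\xi=\sum_l\xi_l\phi_l$ is constant on each piece of the support, and the pieces are at least $\ell/2$ apart. Comparing the objective at its minimizer with its value at zero gives
$$\|W\phi_\xi\|_\rho^2\le\frac{4e^{-\ell^2/(8s^2)}}{\tau s^{d+2}}\le\frac{Cn^2}{\ell^2}e^{-\ell^2/(16s^2)}\le Cn^{-2}.$$
Hence, with $\psi_\xi=\sum_l\xi_l\psi_l$,
$$cmh^2\le3\|Wf_\xi-\nabla f_\xi\|_\rho^2+3\|W\psi_\xi\|_\rho^2+Cn^{-2}.$$

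The sample vectors of the $\psi_l$ are orthogonal. So under (B.10), the average of $\|W\psi_\xi\|_\rho^2$ over $\xi$ equals $\sum_l\|W\psi_l\|_\rho^2\le C\|W\|_{\mathrm{HS}}^2$. The noise variance is at least $\frac34$, so the conditional risk is at least
$$\|Wf_\xi-\nabla f_\xi\|_\rho^2+\tfrac34\|W\|_{\mathrm{HS}}^2.$$
Averaging over $\xi$ and the design proves the claim.

*Step 4: conclusion.* It remains to treat $s>\ell/(C_2\sqrt{\log n})$, with $\ell$ as in Step 3. If $d=1$, Step 1 gives $\mathcal R^*\ge c\ell^2/\log n=cn^{-\eta}/\log n$. If $d\ge2$ and $s\le1/\log n$, Step 2 gives $\mathcal R^*\ge c\ell^{1+2\theta}/\log^2n=cn^{-\eta}/\log^2n$. If $s>1/\log n$, Step 1 gives $\mathcal R^*\ge c/\log^2n$. □
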